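\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal fluxes in branched transport with concave cost]{On rectifiability and local finiteness of optimal fluxes in branched transport with concave cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49Q20, 49Q22, 49Q15, 90B10}
\keywords{branched transport, concave cost, rectifiability, diffuse flux, interior regularity}

\begin{abstract}
We study branched transport in $\R^n$ with a general concave cost $\tau(m)$ for moving a mass $m$ over unit distance.
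If $\tau'(0)$ is finite, diffuse fluxes have finite energy and a minimizer need not be a network.
We prove that all minimizers are rectifiable if and only if $(\tau'(0)m-\tau(m))/m^{(n+1)/(n-1)}$ is unbounded as $m\to0$.
Thus the cost $\log(1+m)$ always produces a network in the plane, but not in space.
For a power-like deviation from linearity, we find the least possible dimension of the diffuse part.
Under a scaling assumption on $\tau$, we also prove that all minimizers are locally finite graphs away from the marginals if and only if $\tau'(0)=\infty$.
This covers costs such as $m\log(1+1/m)$, for which the relative gain from merging two equal masses tends to zero.
\end{abstract}

\maketitle

\section{Introduction} \label{SIn}

We consider the problem of transporting one measure to another when it is cheaper to move mass in bulk.
Let $n\ge2$.
A \emph{flux} is a finite $\R^n$-valued Borel measure $F$ on $\R^n$ whose distributional divergence is a finite measure; in other words, it is a normal $1$-current.
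Every flux has the form
\[
	F = f\,\Ha^1\res S + F^\perp,
\]
where $S$ is countably $1$-rectifiable and $F^\perp$ vanishes on all sets of finite $\Ha^1$ measure \cite{Sil}.
We call $F^\perp$ the \emph{diffuse part}, and we say that $F$ is \emph{rectifiable} if $F^\perp=0$.
For the cost $\tau\colon[0,\infty)\to[0,\infty)$ we always assume that
\begin{enumerate}
\item[(T1)] $\tau$ is continuous, strictly increasing and concave, with $\tau(0)=0$.
\end{enumerate}
We write $\tau'$ for the right derivative, so that $\tau'(0)\in(0,\infty]$.
The energy of $F$ is
\[
	J(F) = \int_S \tau(|f|)\,d\Ha^1 + \tau'(0)\,|F^\perp|(\R^n),
\]
with $\infty\cdot0=0$.
The \emph{marginals} $\mu_+,\mu_-$ are mutually singular, compactly supported, non-negative measures with the same mass $M\in(0,\infty)$.
A flux with $\Div F=\mu_+-\mu_-$ is \emph{optimal} if $J(F)$ is finite and minimal among all fluxes with this divergence.

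For finite graphs this problem goes back to Gilbert \cite{Gil}.
For $\tau(m)=m^\alpha$ and general marginals it was introduced by Xia \cite{X03} and by Maddalena, Solimini and Morel \cite{MSM}; see the book \cite{BCM}.
General costs were treated by Brancolini and Wirth \cite{BW}.
The energy $J$ is the relaxation of Gilbert's energy \cite[Proposition 2.32]{BW}, \cite{MW}, and an optimal flux exists whenever the infimum is finite \cite{BW}, in particular when $\tau'(0)<\infty$.
For concave costs the problem is equivalent to a generalized urban planning problem \cite{LSW}.

The model is meant to explain why networks form, so one wants to know for which costs its minimizers are networks.
If $\tau'(0)=\infty$, every flux of finite energy is rectifiable, in accordance with White's rectifiability theorem \cite{Wh}; see also \cite{CDMS}.
If $\tau'(0)<\infty$, the energy gives no such information, and strict concavity does not suffice.
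Indeed, Dirks and Wirth \cite[Example 3]{DW} found a diffuse optimal flux in the plane for strictly concave costs whose deviation from linearity is cubic.
To our knowledge, no cost of finite slope was known to give rectifiable minimizers for all marginals.

We answer this question for all costs satisfying (T1).
The answer depends on the dimension through the condition
\begin{enumerate}
\item[(T2)] $\displaystyle\limsup_{m\downarrow0}\frac{\tau'(0)m-\tau(m)}{m^{(n+1)/(n-1)}}=\infty$,
\end{enumerate}
which is understood to hold if $\tau'(0)=\infty$.

\begin{thm} \label{TRect}
Assume (T1).
\begin{enumerate}
\item[(i)] If (T2) holds, then every optimal flux is rectifiable.
\item[(ii)] If (T2) fails, then there are marginals, uniformly distributed on two opposite faces of the unit cube, for which the optimal flux is unique and purely diffuse.
\end{enumerate}
\end{thm}

Part (i) holds in all of $\R^n$, also inside the supports of the marginals.
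It decides when the problem can be solved without relaxation.

\begin{cor} \label{CEx}
Assume (T1) and $\tau'(0)<\infty$.
The infimum of $J$ over rectifiable fluxes with divergence $\mu_+-\mu_-$ is attained for all marginals if and only if (T2) holds.
\end{cor}

When a diffuse part can occur, its dimension cannot be too small.

\begin{thm} \label{TDim}
Assume (T1) and $\tau'(0)<\infty$.
Let $q>1$ and $d=(q+1)/(q-1)$.
\begin{enumerate}
\item[(i)] If $\tau'(0)m-\tau(m)\ge cm^q$ for some $c>0$ and all small $m$, then $|F^\perp|\ll\Ha^d$ for every optimal flux $F$.
\item[(ii)] If $\tau'(0)m-\tau(m)\le Cm^q$ for all small $m$ and $d\le n$, then there are marginals whose optimal flux is unique, purely diffuse and carried by a compact set of finite $\Ha^d$ measure.
\end{enumerate}
\end{thm}

For example, let $\tau(m)=\log(1+m)$, so that $q=2$ and $d=3$.
In the plane every optimal flux is rectifiable.
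In $\R^3$ a diffuse part can occur, and it is absolutely continuous with respect to Lebesgue measure.
For $n\ge4$ its least possible dimension is $3$.

A stronger notion of network is that of a finite graph.
We set
\[
	\Omega = \R^n\setminus(\spt\mu_+\cup\spt\mu_-),
\]
and we say that $F$ is a \emph{locally finite graph in $\Omega$} if every point of $\Omega$ has a neighborhood in which $F$ is a finite sum of weighted segments.
For $\tau(m)=m^\alpha$, interior regularity of this kind is due to Xia \cite{X04} and to Bernot, Caselles and Morel \cite{BCM08}, to which we refer for the precise hypotheses.
For power costs, merging two equal masses saves a fixed fraction of the cost.
We do not need this property.
We assume only that
\begin{enumerate}
\item[(T3)] there is $\alpha>(n-2)/(n-1)$ such that $m\tau'(m)\ge\alpha\tau(m)$ for all small $m>0$.
\end{enumerate}
This holds for every cost of finite slope, for $m^\alpha$ in the same range of $\alpha$, and for $m\log(1+1/m)$.
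It allows $\tau(m)/m$ to diverge arbitrarily slowly.

\begin{thm} \label{TFin}
Assume (T1) and (T3).
Every optimal flux, for every pair of marginals, is a locally finite graph in $\Omega$ if and only if $\tau'(0)=\infty$.
\end{thm}

We do not know whether (T3) can be removed from Theorem \ref{TFin}.
We also do not treat costs which are subadditive but not concave.

Let us outline the proofs.
We decompose an optimal flux into paths.
The rectifiable part may be dense, so a path could in principle leave it on a Cantor set of positive length.
A variant of the single path property (see \cite{BCM} and \cite{BW}) excludes this, and shows that the diffuse part is a superposition of segments.
Suppose that segments of total mass $m$ meet a ball of radius $r$ and continue for a length $\ell$ on both sides.
Merging them along a common trunk saves $(\tau'(0)m-\tau(m))\ell$, while the detour costs only a multiple of $mr^2/\ell$.
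This gives the key estimate (Lemma \ref{LMerge})
\[
	1-\frac{\tau(m)}{\tau'(0)m} \le \frac{8r^2}{\ell^2}.
\]
A non-zero diffuse part has $m\ge cr^{n-1}$ for some ball of every small radius, and this contradicts (T2).
A comparison of this type, between a quantified gain from subadditivity and the price of merging, was used by Giga, Kubo, Kuroda, Okamoto and Sakakibara \cite{GKKOS} for the jumps of minimizers of one-dimensional total variation type energies.

For Theorem \ref{TFin} we must bound the multiplicity from below.
A long route of very small multiplicity can be diverted to a heavier route nearby.
The difficulty is to exclude a cascade, in which every light route is short and joins much heavier ones at both ends.
We show that the resulting branches remain quantitatively separated.
Their number grows exponentially, which contradicts the polynomial volume growth of $\R^n$ (Lemma \ref{LCascade}).

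In Section \ref{SPath} we describe the paths of an optimal flux.
In Section \ref{SDiff} we prove Theorem \ref{TRect}, Corollary \ref{CEx} and Theorem \ref{TDim}.
Section \ref{SFin} contains the proof of Theorem \ref{TFin}.


\section{Paths of an optimal flux} \label{SPath}

An \emph{arc} is an oriented, injective, non-constant Lipschitz curve, which we often identify with its image.
For an arc $\gamma$ with unit tangent $\dot\gamma$ we set $\cur{\gamma}=\dot\gamma\,\Ha^1\res\gamma$.
If $\gamma$ goes from $a$ to $b$, then $\Div\cur{\gamma}=\delta_a-\delta_b$.
We write $\gamma[x,y]$ for the subarc from $x$ to $y$, and $\cur{a,b}$ for the flux of the segment from $a$ to $b$, with $\cur{a,a}=0$.

By (T1), $\tau$ is subadditive and $\tau(m)\le\tau'(0)m$.
Hence
\begin{equation} \label{ESub}
	J\Bigl(\sum_k F_k\Bigr) \le \sum_k J(F_k), \qquad J(F)\le\tau'(0)|F|(\R^n),
\end{equation}
whenever the series converges in total variation to a flux.

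A \emph{subcycle} of $F$ is a flux $Z$ with $\Div Z=0$ and $|F|=|Z|+|F-Z|$.
A flux is \emph{acyclic} if its only subcycle is zero.
We recall Smirnov's theorem \cite[Theorem C]{Sm}; see also \cite{PS}.

\begin{prop} \label{PSm}
Every flux is the sum of a subcycle and an acyclic flux.
If $F$ is acyclic and $\Div F=\mu_+-\mu_-$, then there is a Borel measure $P$ on the set of arcs such that
\begin{equation} \label{ESm}
	F=\int\cur{\gamma}\,dP(\gamma), \qquad |F|=\int\Ha^1\res\gamma\;dP(\gamma),
\end{equation}
and such that the initial and final points of $\gamma$ are distributed according to $\mu_+$ and $\mu_-$, respectively.
\end{prop}

Since $\tau$ is strictly increasing, removing a non-zero subcycle strictly lowers a finite energy.
Thus optimal fluxes are acyclic.

Let $F$ be acyclic, and fix $P$ as above.
We write $F=\xi|F|$ with a Borel unit vector field $\xi$.
By \eqref{ESm}, $P$-almost every arc has tangent $\xi$ at $\Ha^1$-almost all of its points.
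We define the \emph{multiplicity} $\theta$ and the \emph{network} $N$ by
\[
	\theta(x)=P(\{\gamma : x\in\gamma\})\le M, \qquad N=\{\theta>0\}.
\]
Fatou's lemma shows that $\theta$ is upper semicontinuous and that $\liminf_{r\downarrow0}|F|(B_r(x))/r\ge\theta(x)$.
By the standard density estimate, $\{\theta\ge t\}$ is therefore a closed set of finite $\Ha^1$ measure for every $t>0$.
By Fubini's theorem, $|F|(E)=\int_E\theta\,d\Ha^1$ for every Borel set $E$ which is $\sigma$-finite for $\Ha^1$.
Consequently,
\[
	F\res N=\theta\xi\,\Ha^1\res N, \qquad F^\perp=F\res(\R^n\setminus N).
\]

Let $A$ be a Borel set of arcs, and let $\sigma_\gamma$ be a subarc of $\gamma$ depending measurably on $\gamma\in A$.
The same argument shows that
\begin{equation} \label{EFA}
	F_A=\int_A\cur{\sigma_\gamma}\,dP(\gamma)
\end{equation}
has the form $\chi F$ with $0\le\chi\le1$, and that its multiplicity on $N$ is $\theta_A(x)=P(\{\gamma\in A : x\in\sigma_\gamma\})$.

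In the next two statements we assume that
\begin{equation} \label{ENonlin}
	\tau \text{ is not linear on any interval } [0,\varepsilon].
\end{equation}
This follows from (T2), and also from the hypothesis of Theorem \ref{TDim} (i).

\begin{lem} \label{LBundle}
Assume (T1) and \eqref{ENonlin}, and let $F$ be optimal.
Let $x\ne y$, and let $A$ be the set of arcs which pass through $x$ and later through $y$.
Then $\inf_{\gamma[x,y]}\theta>0$ for $P$-almost every $\gamma\in A$.
\end{lem}

\begin{proof}
We may assume that $a=P(A)>0$.
Define $F_A$ by \eqref{EFA} with $\sigma_\gamma=\gamma[x,y]$.
For $\gamma\in A$ the flux
\[
	F_\gamma=F-F_A+a\cur{\sigma_\gamma}
\]
has the same divergence as $F$.
For almost every $\gamma$, its multiplicity is $\theta-\theta_A+a1_{\sigma_\gamma}$ on $N$ and $a$ on $\sigma_\gamma\setminus N$.
Its diffuse part has mass $|F^\perp|(\R^n)-\Delta$, where
\[
	\Delta=\int_A\Ha^1(\sigma_\gamma\setminus N)\,dP.
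\]
Note that $\Delta=0$ if $\tau'(0)=\infty$.
We set $\pi=\theta_A/a$ and average the inequality $J(F_\gamma)\ge J(F)$ over $A$.
This gives
\[
	0\le\int_N\bigl[\pi\tau(\theta-\theta_A+a)+(1-\pi)\tau(\theta-\theta_A)-\tau(\theta)\bigr]d\Ha^1
	-\Bigl(\tau'(0)-\frac{\tau(a)}a\Bigr)\Delta.
\]
The bracket is non-positive by concavity, and $\tau(a)/a<\tau'(0)$ by \eqref{ENonlin}.
Hence $\Delta=0$, and the bracket vanishes almost everywhere on $N$.

By \eqref{ENonlin} and continuity, there is $t\in(0,a)$ such that $\tau$ is not affine on $[t,a]$.
At a point where $\theta_A>0$ and $\theta<t$, we have $0<\pi<1$ and $[t,a]\subset[\theta-\theta_A,\theta-\theta_A+a]$, so the bracket is negative.
Thus $\theta_A=0$ almost everywhere on $N\cap\{\theta<t\}$.
Together with $\Delta=0$, this shows that $\Ha^1(\sigma_\gamma\cap\{\theta<t\})=0$ for almost every $\gamma\in A$.
Since $\{\theta<t\}$ is open, such a subarc does not meet it.
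\end{proof}

\begin{prop} \label{PThree}
Assume (T1) and \eqref{ENonlin}, and let $F$ be optimal.
For $P$-almost every $\gamma$, parametrized by arc length on $[0,\Lambda]$, there are $0\le s_-\le s_+\le\Lambda$ with the following properties.
\begin{enumerate}
\item[(i)] $\theta\circ\gamma=0$ almost everywhere outside $(s_-,s_+)$.
\item[(ii)] $\theta\circ\gamma$ has a positive lower bound on each compact subinterval of $(s_-,s_+)$.
\end{enumerate}
If $\tau'(0)=\infty$, then $s_-=0$ and $s_+=\Lambda$.
\end{prop}

\begin{proof}
The measure $\Ha^1\res N$ is $\sigma$-finite, so Lemma \ref{LBundle} and Fubini's theorem give the following for almost every $\gamma$.
For almost every pair $s<s'$ in $\gamma^{-1}(N)$, the function $\theta\circ\gamma$ has a positive lower bound on $[s,s']$.
We take for $s_-$ and $s_+$ the essential infimum and supremum of $\gamma^{-1}(N)$, or $s_-=s_+=\Lambda$ if this set is null.
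If $\tau'(0)=\infty$, then $F^\perp=0$, so $\gamma^{-1}(N)$ has full measure for almost every $\gamma$.
\end{proof}


\section{Diffuse part of a minimizer} \label{SDiff}

If $\tau'(0)=\infty$, Theorem \ref{TRect} follows from the finiteness of the energy.
In this section we therefore assume $\tau'(0)<\infty$, and we normalize $\tau'(0)=1$.
We set
\[
	\psi(m)=1-\frac{\tau(m)}m \quad (m>0), \qquad \psi(0)=0.
\]
This function is continuous and non-decreasing.

\subsection{Bound for the mass of nearby segments}

Let $F$ be optimal, and assume \eqref{ENonlin}.
Suppose that $0\le\chi\le1$ and that $\chi F^\perp$ is a flux.
For every flux $G$ with $\Div G=\Div(\chi F^\perp)$, optimality and \eqref{ESub} give
\[
	J(F)\le J(F-\chi F^\perp)+J(G)=J(F)-|\chi F^\perp|(\R^n)+J(G),
\]
and so
\begin{equation} \label{ECmp}
	|\chi F^\perp|(\R^n)\le J(G)\le|G|(\R^n).
\end{equation}

We apply this to the superposition of the pieces $\gamma|_{[0,s_-]}$ and $\gamma|_{[s_+,\Lambda]}$ of Proposition \ref{PThree}, which equals $F^\perp$.
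For $G$ we take the superposition of their chords.
It follows that almost all these pieces are straight.
Hence there is a measure $Q$ on pairs $(a,b)$ of distinct points, of mass at most $2M$, such that
\[
	F^\perp=\int\cur{a,b}\,dQ, \qquad |F^\perp|=\int\Ha^1\res[a,b]\;dQ.
\]
For $\ell>0$, let $[a,b]_\ell$ be the set of points of $[a,b]$ at distance at least $\ell$ from both ends.
We set
\[
	m_\ell(x,r)=Q\bigl(\{(a,b) : [a,b]_\ell\cap\overline B_r(x)\ne\emptyset\}\bigr).
\]

\begin{lem} \label{LMerge}
Assume (T1) and \eqref{ENonlin}, and let $F$ be optimal.
Then
\[
	\psi\bigl(m_\ell(x,r)\bigr)\le 8r^2/\ell^2
	\quad\text{for all } x\in\R^n \text{ and } r,\ell>0.
\]
\end{lem}

\begin{proof}
We may assume that $m=m_\ell(x,r)>0$.
Let $\E$ denote the $Q$-average over the pairs counted in $m$, and let $\Var X=\E|X-\E X|^2$.
For such a pair, let $c$ be the point of $[a,b]_\ell$ nearest to $x$, and let $v=(b-a)/|b-a|$.
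Then $\Var c\le r^2$.
The flux $m\,\E\cur{c-\ell v,c+\ell v}$ has the form $\chi F^\perp$ and has mass $2\ell m$.
We use two competitors in \eqref{ECmp}.

The first one controls the directions.
It yields an averaged form of the Lipschitz estimate for transport rays; compare \cite{CFM}.
Let $(c',v')$ be an independent copy of $(c,v)$, and take $G=m\,\E\cur{c-\ell v,c'+\ell v'}$.
By symmetry, $\E[(c'-c)\cdot(v+v')]=0$.
Since $|v+v'|^2=4-|v-v'|^2$, we obtain
\[
	4\ell^2\le\E\bigl|c'-c+\ell(v+v')\bigr|^2=2\Var c+4\ell^2-2\ell^2\Var v.
\]
Thus $\ell^2\Var v\le r^2$, and therefore $\Var(c\pm\ell v)\le4r^2$.

The second competitor merges the segments.
Let $z_\pm=\E c\pm\frac\ell2\E v$.
Then $|z_+-z_-|\le\ell$ and
\[
	\E|c\pm\ell v-z_\pm|\le\Bigl(\frac{\ell^2}4+4r^2\Bigr)^{1/2}\le\frac\ell2+\frac{4r^2}\ell.
\]
We take
\[
	G=m\,\E\cur{c-\ell v,z_-}+m\cur{z_-,z_+}+m\,\E\cur{z_+,c+\ell v}.
\]
By \eqref{ECmp} and \eqref{ESub},
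\[
	2\ell m\le J(G)\le m\Bigl(\ell+\frac{8r^2}\ell\Bigr)+\tau(m)\ell.
\]
Dividing by $\ell m$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TRect} (i) and Theorem \ref{TDim} (i)]
The measures
\[
	\eta_\ell=\int\Ha^1\res[a,b]_\ell\;dQ
\]
increase to $|F^\perp|$ as $\ell\downarrow0$, and they satisfy
\begin{equation} \label{EEta}
	\eta_\ell\bigl(\overline B_r(x)\bigr)\le2r\,m_\ell(x,r).
\end{equation}
Suppose that $F^\perp\ne0$.
Then some $\eta_\ell$ gives positive mass to a unit cube.
For $0<r<1$ this cube is covered by $Cr^{-n}$ balls of radius $r$.
By \eqref{EEta}, one of them has $m_\ell(x,r)\ge cr^{n-1}$, with $c>0$ independent of $r$.
Lemma \ref{LMerge} gives $\psi(cr^{n-1})\le8r^2/\ell^2$ for all $r\in(0,1)$.
Hence $\psi(m)\le Cm^{2/(n-1)}$ for all small $m$, so (T2) fails.
This proves Theorem \ref{TRect} (i).

Under the hypothesis of Theorem \ref{TDim} (i), we have $\psi(m)\ge c'm^{q-1}$ on $[0,2M]$ for some $c'>0$.
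Lemma \ref{LMerge} and \eqref{EEta} give
\[
	\eta_\ell\bigl(\overline B_r(x)\bigr)\le C_\ell\,r^{1+2/(q-1)}=C_\ell\,r^d
\]
for all balls.
Thus $\eta_\ell\ll\Ha^d$ for every $\ell$, and so $|F^\perp|\ll\Ha^d$.
\end{proof}

\subsection{Optimality of parallel fluxes}

For a compactly supported measure $\nu$ on $\R^{n-1}$ of mass $M$, we consider the vertical flux
\[
	F_\nu=\int\cur{(y,0),(y,1)}\,d\nu(y), \qquad
	J(F_\nu)=M-\int\psi(\nu(\{y\}))\,d\nu(y).
\]
It is purely diffuse if $\nu$ has no atoms.
All our examples come from the following criterion.

\begin{lem} \label{LPar}
Assume (T1).
Suppose that $\psi(\nu(\{y\}))\le1/4$ for all $y$, and that
\begin{equation} \label{EPar}
	m\psi(m)\le\int\Bigl[\psi(\nu(\{y\}))+\frac18\min\{|y-z|^2,1\}\Bigr]d\nu'(y)
\end{equation}
for every $z\in\R^{n-1}$ and every measure $0\le\nu'\le\nu$, where $m$ is the mass of $\nu'$.
Then $F_\nu$ is the only optimal flux with its divergence.
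\end{lem}

\begin{proof}
It suffices to compare $F_\nu$ with an acyclic flux $F$ of the same divergence.
Let $P$, $\theta$ and $N$ be associated with $F$.
For an arc $\gamma$, let $(y,0)$ be its initial point and $\Lambda\ge1$ its length.
Then
\[
	J(F)=\int\Lambda\,dP-\int_N\theta\psi(\theta)\,d\Ha^1.
\]
If $x=(z,x_n)$ lies on $\gamma$, then
\[
	\Lambda\ge\bigl(|y-z|^2+x_n^2\bigr)^{1/2}+|1-x_n|\ge\bigl(|y-z|^2+1\bigr)^{1/2}.
\]
For each $x\in N$ we apply \eqref{EPar} to the distribution of $y$ over the arcs through $x$, which has mass $\theta(x)$.
Integrating over $N$, we get
\[
	\int_N\theta\psi(\theta)\,d\Ha^1
	\le\int\Lambda\Bigl[\psi(\nu(\{y\}))+\frac18\min\{\Lambda^2-1,1\}\Bigr]dP.
\]
Since $\Lambda\min\{\Lambda^2-1,1\}\le4(\Lambda-1)$ for $\Lambda\ge1$, the right-hand side is at most
\[
	\int\psi(\nu(\{y\}))\,d\nu+\Bigl(\frac14+\frac12\Bigr)\int(\Lambda-1)\,dP.
\]
Therefore $J(F)\ge J(F_\nu)+\frac14\int(\Lambda-1)\,dP$.
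The last integral vanishes only if almost all arcs are vertical segments, that is, only if $F=F_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TDim} (ii) and Theorem \ref{TRect} (ii)]
If (T2) fails, the hypothesis of Theorem \ref{TDim} (ii) holds with $d=n$.
In both cases we thus have $1<d\le n$ and $\psi(m)\le Cm^{2/(d-1)}$.
Let $Y\subset\R^{n-1}$ be a compact Ahlfors $(d-1)$-regular set.
We take the unit cube if $d=n$, and a product of self-similar Cantor sets otherwise.
Then $\Ha^d(Y\times[0,1])<\infty$.
For small $\varepsilon>0$, the non-atomic measure $\nu=\varepsilon\Ha^{d-1}\res Y$ satisfies
\[
	\psi\bigl(2\nu(\overline B_r(z))\bigr)\le\frac1{16}\min\{r^2,1\}
	\quad\text{for all } z \text{ and } r.
\]
Given $z$ and $\nu'\le\nu$ of mass $m>0$, let $r$ be the least radius with $\nu'(\overline B_r(z))\ge m/2$.
Then $\nu'(\{|y-z|\ge r\})\ge m/2$, and so
\[
	m\psi(m)\le\frac m{16}\min\{r^2,1\}\le\frac18\int\min\{|y-z|^2,1\}\,d\nu'.
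\]
By Lemma \ref{LPar}, the purely diffuse flux $F_\nu$ is the only optimal flux.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CEx}]
An optimal flux exists by \cite{BW}, and under (T2) it is rectifiable.
If (T2) fails, we take the marginals of Theorem \ref{TRect} (ii).
Every rectifiable competitor then has energy larger than $J(F_\nu)=M$.
On the other hand, we can collect the mass of each dyadic subcube of side $2^{-k}$ of the lower face at its center, along the segments joining the centers of successive dyadic cubes.
We move it vertically, and distribute it on the upper face in the same way.
This flux is rectifiable, and its energy is at most $M(1+C2^{-k})$ by \eqref{ESub}.
Thus the infimum is $M$ and is not attained.
\end{proof}

The same criterion shows that a finite slope always allows edges to accumulate in $\Omega$.

\begin{prop} \label{PInf}
Assume (T1) and $\tau'(0)<\infty$.
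Let $y_i=2^{-i}e_1\in\R^{n-1}$.
There are masses $m_i>0$ such that $F_\nu$ is optimal for $\nu=\sum_{i\ge1}m_i\delta_{y_i}$.
\end{prop}

\begin{proof}
The function $\phi(m)=m\psi(m)=m-\tau(m)$ is convex, and $\phi(0)=\phi'(0)=0$.
Let $\varepsilon_i=\frac18(2^{-i-2})^2$.
We choose $m_i>0$ such that $m_{i+1}\le m_i/2$ and $\phi$ is $\varepsilon_i$-Lipschitz on $[0,2m_i]$.
In particular, $\psi(m_i)\le1/4$.

To check \eqref{EPar}, let $\nu'=\sum a_i\delta_{y_i}$ with $0\le a_i\le m_i$.
We set
\[
	b_i=\sum_{j\ge i}a_j\le2m_i, \qquad w_i=\frac18\min\{|y_i-z|^2,1\}.
\]
Let $k$ be the first index with $|y_k-z|<2^{-k-2}$, or $k=\infty$ if there is none.
For $i<k$ we have
\[
	\phi(b_i)-\phi(b_{i+1})\le\varepsilon_ia_i\le w_ia_i.
\]
If $k<\infty$, then $|y_j-z|\ge2^{-k-2}$ for all $j>k$, and so
\[
	\phi(b_k)\le\phi(a_k)+\varepsilon_kb_{k+1}\le a_k\psi(m_k)+\sum_{j>k}w_ja_j.
\]
If $k=\infty$, we use $\phi(b_i)\to0$ instead.
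Adding these inequalities gives \eqref{EPar}.
\end{proof}


\section{Interior structure for costs of infinite slope} \label{SFin}

Throughout this section we assume (T1), (T3) and $\tau'(0)=\infty$, and $F$ is an optimal flux.
In particular, $F=\theta\xi\,\Ha^1\res N$.
The constants $c$, $c_0$, $C$, $C_1$ and $K$ depend only on $n$, $\tau$ and $M$.

The function $g(m)=\tau(m)/m$ is continuous and non-increasing, and it tends to $\infty$ as $m\downarrow0$.
By (T3), $m^{-\alpha}\tau(m)$ is non-decreasing near zero.
Since $\tau'(M)>0$, there are $c_0\in(0,1]$ and $C$ such that
\begin{equation} \label{EScale}
	c_0g(m)\le\tau'(m)\le g(m), \qquad \tau(\delta m)\le C\delta^\alpha\tau(m)
\end{equation}
for $0<m\le M$ and $0<\delta\le1$.
We define the \emph{price} of unit mass at $x$ by
\[
	p(x)=g(\theta(x)) \quad (x\in N), \qquad p(x)=\infty \quad (x\notin N).
\]
Thus $p\ge g(M)>0$, and an upper bound for $p$ is a positive lower bound for $\theta$.

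By Proposition \ref{PThree}, we can fix a set $\mathcal G$ of arcs of full $P$-measure with three properties.
Each $\gamma\in\mathcal G$ has its ends outside $\Omega$, it has tangent $\xi$ almost everywhere, and $\theta$ has a positive lower bound on every compact subarc not containing its ends.

A \emph{link} is a compact subarc of some $\gamma\in\mathcal G$ which is contained in $\Omega$.
A \emph{chain} $\omega$ is a finite, possibly empty, concatenation of links, each traversed in either direction.
It is \emph{directed} if all links are traversed in their own direction.
We write $\cur{\omega}$ for the signed sum of the fluxes of its links, and $L(\omega)$ for the sum of the integrals of $p$ over them.
On every chain $\theta$ has a positive lower bound, so $L(\omega)<\infty$.

\subsection{Rerouting estimates}

We begin with the absence of loops, which is proved by the usual concavity argument \cite{X03}, \cite{BCM}.

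\begin{lem} \label{LLoop}
If $\omega$ is a closed chain, then $\cur{\omega}=0$.
In particular, directed chains are injective, and two injective chains with the same initial and final points coincide.
\end{lem}

\begin{proof}
We have $\cur{\omega}=k\xi\,\Ha^1\res\omega$, where $k$ is bounded and integer-valued, and $\theta\ge t>0$ on $\omega$.
Suppose that $\cur{\omega}\ne0$.
Reversing $\omega$ if necessary, we may assume that $E=\{k<0\}$ has positive length.
Let $s_*>0$ be the essential infimum of $\theta/|k|$ on $E$.
For small $\varepsilon>0$, the function
\[
	s\mapsto J(F+s\cur{\omega})-J(F)=\int_\omega\bigl[\tau(\theta+sk)-\tau(\theta)\bigr]d\Ha^1
\]
is concave and non-negative on $[-\varepsilon,s_*]$.
It vanishes at $0$, so it vanishes identically.
Hence the integrand is affine in $s\in[0,s_*]$ at almost every point.
This means that $\tau$ is affine on $[\theta-s_*|k|,\theta]$ at almost every point of $E$.
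The left endpoints have essential infimum zero, and the right endpoints are at least $t$.
Thus $\tau$ is linear on $[0,t]$, which contradicts $\tau'(0)=\infty$.

A non-empty closed directed chain would have $k\ge1$, so directed chains are injective.
Finally, an injective chain is the support of its flux.
\end{proof}

For $\lambda>0$ we set
\[
	D_\lambda(a,b)=\inf\Bigl\{\int_\omega\min\{p,\lambda\}\,d\Ha^1 : \omega \text{ is an arc from } a \text{ to } b\Bigr\},
	\qquad D_\lambda(a,a)=0.
\]
Here $\omega$ is an arbitrary arc in $\R^n$.
The function $D_\lambda$ is symmetric and satisfies the triangle inequality.
Moreover,
\begin{equation} \label{ED}
	D_\lambda(a,b)\le\lambda|a-b|, \qquad
	D_\lambda(a,b)\le L(\omega) \ \text{ for every chain } \omega \text{ from } a \text{ to } b.
\end{equation}
The next lemma says that a directed chain has no cheap shortcut.
It uses the rerouting of a small mass, as in the estimates for the landscape function in \cite{San}.

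\begin{lem} \label{LShort}
Let $\sigma$ be a non-empty directed chain from $a$ to $b$.
Let $\lambda_0\ge g(M)$ and $\Phi_0=\int_\sigma\min\{p,\lambda_0\}\,d\Ha^1$.
Then there is $\lambda$ such that
\[
	\lambda_0\le\lambda\le\lambda_0\Bigl(\frac{2L(\sigma)}{\Phi_0}\Bigr)^{4/c_0},
	\qquad D_\lambda(a,b)\ge\frac{c_0}2\Phi_0.
\]
\end{lem}

\begin{proof}
For $\lambda\ge\lambda_0$ we set
\[
	\Phi(\lambda)=\int_\sigma\min\{p,\lambda\}\,d\Ha^1, \qquad h(\lambda)=\Ha^1(\sigma\cap\{p>\lambda\}).
\]
Let $t>0$ be the least number with $g(t)=\lambda$, so that $\{p\le\lambda\}=\{\theta\ge t\}$.
Given an arc $\omega$ from $a$ to $b$, let $\tilde\theta$ be the multiplicity of the competitor $F-t\cur{\sigma}+t\cur{\omega}$.
Recall that $\sigma$ is injective and has tangent $\xi$.

Almost everywhere on $\{\theta\ge t\}$ we have $\tilde\theta\le\theta-t1_\sigma+t1_\omega$.
By concavity and \eqref{EScale},
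\[
	\tau(\tilde\theta)\le\tau(\theta)+t\tau'(\theta)(1_\omega-1_\sigma)\le\tau(\theta)+tp\,(1_\omega-c_01_\sigma)
\]
there.
On $\{\theta<t\}$, subadditivity gives $\tau(\tilde\theta)\le\tau(\theta)+t\lambda(1_\omega+1_\sigma)$.
We integrate, use the optimality of $F$ and take the infimum over $\omega$.
This yields
\[
	D_\lambda(a,b)\ge c_0\bigl(\Phi(\lambda)-\lambda h(\lambda)\bigr)-\lambda h(\lambda)
	\ge c_0\Phi(\lambda)-2\lambda h(\lambda).
\]

Since $\Phi(\lambda)\ge\Phi_0$, it remains to find $\lambda$ in the stated interval with $\lambda h(\lambda)\le c_0\Phi(\lambda)/4$.
The function $\Phi$ is Lipschitz, and $\Phi'=h$ almost everywhere.
If there were no such $\lambda$, then at the right endpoint $\lambda_1$ we would have
\[
	\Phi(\lambda_1)\ge(\lambda_1/\lambda_0)^{c_0/4}\Phi_0=2L(\sigma).
\]
This is impossible, because $\Phi\le L(\sigma)$.
\end{proof}

We next show that one can leave any ball at a price comparable to the price at its center.
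The competitor is the dyadic tree of \cite{X03}.

\begin{lem} \label{LExit}
There is $C_1\ge1$ with the following property.
Let $x\in N$ and $\overline B_s(x)\subset\Omega$, and let $A$ be a Borel set of arcs through $x$ with $P(A)\ge\theta(x)/2$.
For $\gamma\in A\cap\mathcal G$, let $\gamma^+$ be the link from $x$ to the first later point on $\partial B_s(x)$, and let $\gamma^-$ be the link from the last earlier point on $\partial B_s(x)$ to $x$.
Then for some $\gamma\in A\cap\mathcal G$,
\[
	L(\gamma^-)+L(\gamma^+)\le C_1s\,p(x).
\]
\end{lem}

\begin{proof}
Let $a=P(A)$, and define $F_A$ by \eqref{EFA} with $\sigma_\gamma=\gamma^+$.
Then $\Div F_A=a\delta_x-\nu$, where $\nu$ is a measure of mass $a$ on $\partial B_s(x)$.
For $k\ge0$, nested grids of cubes of side $2^{-k}s$ divide this sphere into at most $n_k\le C2^{k(n-1)}$ pieces.
We choose a point in each piece.
We join it to the point of the parent piece, or to $x$ if $k=0$, by a segment carrying the $\nu$-mass of the piece.
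The sum $G$ of all these segments, oriented away from $x$, has the same divergence as $F_A$.
By concavity and \eqref{EScale},
\[
	J(G)\le Cs\sum_{k\ge0}2^{-k}n_k\,\tau(a/n_k)
	\le Cs\,\tau(a)\sum_{k\ge0}2^{-k+k(n-1)(1-\alpha)}\le Cs\,\tau(a),
\]
since $(n-1)(1-\alpha)<1$.
On the other hand,
\[
	J(G)\ge J(F)-J(F-F_A)\ge\int_N\theta_A\,\tau'(\theta)\,d\Ha^1\ge c_0\int_AL(\gamma^+)\,dP.
\]
The same estimate holds for $\gamma^-$.
The average of $L(\gamma^-)+L(\gamma^+)$ over $A$ is thus at most $Cs\,g(a)$.
Finally, $g(a)\le2p(x)$ because $\theta(x)/2\le a\le\theta(x)$.
\end{proof}

Let $x\in N$ and $\overline B_s(x)\subset\Omega$.
An \emph{$s$-exit} from $x$ is a link $\sigma\subset\overline B_s(x)$ which has one end at $x$ and the other on $\partial B_s(x)$, and which satisfies $L(\sigma)\le C_1s\,p(x)$.
It is \emph{forward} if it starts at $x$, and \emph{backward} otherwise.
It is \emph{steady} if $p>p(x)/2$ at all of its points.

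\begin{lem} \label{LSteady}
Let $s>0$, and let $X$ be a bounded set of points, each of which has a steady $s$-exit.
Then $p$ is bounded on $X$.
\end{lem}

\begin{proof}
Suppose that $x_j\in X$ and $p(x_j)\to\infty$.
Let $\sigma_j$ be a steady $s$-exit from $x_j$, going from $a_j$ to $b_j$.
We may assume that $a_j$ and $b_j$ converge.
We apply Lemma \ref{LShort} with $\lambda_0=p(x_j)$, for which $\Phi_0\ge s\,p(x_j)/2$.
It gives $\lambda_j\le Cp(x_j)$ such that, by \eqref{ED}, for every $i$,
\[
	\frac{c_0}4s\,p(x_j)\le D_{\lambda_j}(a_j,b_j)
	\le Cp(x_j)\bigl(|a_j-a_i|+|b_j-b_i|\bigr)+L(\sigma_i).
\]
We divide by $p(x_j)$ and let first $j\to\infty$ and then $i\to\infty$.
This gives $s\le0$, a contradiction.
\end{proof}

\subsection{Exclusion of cascades}

We now show that a steady exit can always be reached, even without passing through a given point of higher price.

\begin{lem} \label{LCascade}
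There is $K\ge1$ with the following property.
Let $x_0,x\in N$ satisfy $p(x)\le p(x_0)/2$, and let $\overline B_{(K+1)s}(x)\subset\Omega$.
Then there is a chain avoiding $x_0$ from $x$ to a point of $\overline B_{Ks}(x)$ which has a steady $s$-exit avoiding $x_0$.
\end{lem}

\begin{proof}
In this proof, all chains and exits are required to avoid $x_0$.
If $p(y)\le p(x)$, then $\theta(y)>\theta(x_0)$, and so
\[
	\theta(y)=\frac{\tau(\theta(y))}{p(y)}\ge\frac{2\tau(\theta(x_0))}{p(x_0)}=2\theta(x_0).
\]
Thus Lemma \ref{LExit} applies to the set of arcs through $y$ which miss $x_0$.
Hence $y$ has a forward and a backward $r$-exit whenever $\overline B_r(y)\subset\Omega$.

Let $R(y,r)$ be the set of points $z$ such that $p(z)\le p(y)$, $|z-y|\le r$, and some chain $\omega$ from $y$ to $z$ has $L(\omega)\le C_1r\,p(y)$.
This set increases with $r$, and
\begin{equation} \label{ETrans}
	z\in R(y,r) \quad\Longrightarrow\quad R(z,r')\subset R(y,r+r').
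\end{equation}
We call a pair $(y,r)$ \emph{bad} if $p(y)\le p(x)$, $\overline B_{(K+1)r}(y)\subset\Omega$, and no point of $R(y,Kr)$ has a steady $r$-exit.
It suffices to show that $(x,s)$ is not bad.
Since $p\ge g(M)>0$, this follows by iterating the next claim.

\smallskip
\emph{Claim.}
If $K$ is large and $(y,r)$ is bad, then there is a bad pair $(z,r/K)$ with $p(z)\le p(y)/2$.
\smallskip

Let $j$ be the least integer with $2^j\ge K^3$.
We take $K$ so large that $8C_1\le j\le K/2-2$.
In particular, $2C_12^{-j}\le1$.
We set
\[
	W=\{z\in R(y,Kr/2) : p(z)\le2^{-j}p(y)\}.
\]
For $z\in W$ we have $\overline B_{(K+1)r/K}(z)\subset\Omega$.
Suppose that no pair $(z,r/K)$ with $z\in W$ is bad.
We derive a contradiction in three steps.

\smallskip
\emph{Step 1: lowering the price.}
Let $z\in R(y,(K-j)r)$.
A forward $r$-exit from $z$ is not steady, so it contains a point $z_1\in R(z,r)$ with $p(z_1)\le p(z)/2$.
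By \eqref{ETrans} we can make $j$ such moves in succession.
We obtain a directed chain $\omega$ from $z$ to a point $z'$ with
\begin{equation} \label{EDesc}
	z'\in R(z,jr), \qquad p(z')\le2^{-j}p(z), \qquad L(\omega)\le2C_1r\,p(z).
\end{equation}
Backward exits give in the same way a directed chain which ends at $z$ and starts at a point $z'$, again with \eqref{EDesc}.
Taking $z=y$, we find a point $y_0\in W\cap R(y,jr)$.

\smallskip
\emph{Step 2: two separated children.}
Let $z\in W$.
Since $(z,r/K)$ is not bad, some $w\in R(z,r)$ has a steady $(r/K)$-exit.
We assume that this exit is forward; the other case is symmetric.
Its second half, measured by length, has length at least $r/(2K)$.
It therefore contains a point $w'$ with
\[
	p(w')\le2C_1p(w)\le p(y).
\]
Both $w$ and $w'$ lie in $R(y,(K/2+2)r)$, so Step 1 applies to them.
We go backward from $w$ to a point $z^-$, and forward from $w'$ to a point $z^+$.
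Together with the link from $w$ to $w'$, this gives a directed chain $\sigma$ from $z^-$ to $z^+$.
By \eqref{EDesc},
\begin{equation} \label{EChild}
	L(\sigma)\le(2C_1+C_1+4C_1^2)r\,p(w)\le7C_1^2r\,p(w), \qquad
	p(z^\pm)\le2C_12^{-j}p(w).
\end{equation}
The chains from $z$ to $z^\pm$ have $L\le8C_1^2r\,p(z)$, and $8C_1\le j$.
Hence
\begin{equation} \label{EStep}
	z^\pm\in R(z,(j+2)r).
\end{equation}
The link from $w$ to $w'$ has length at least $r/(2K)$, and $p>p(w)/2$ on it.
Thus, for $\lambda_0=p(w)$, we have $\Phi_0\ge r\,p(w)/(4K)$ in Lemma \ref{LShort}.
We obtain $\lambda$ such that
\begin{equation} \label{ESep}
	\lambda\le CK^{4/c_0}p(w), \qquad D_\lambda(z^-,z^+)\ge\frac{c_0}{8K}r\,p(w).
\end{equation}
We call $z^-$ and $z^+$ the children of $z$.

\smallskip
\emph{Step 3: counting.}
Let $k$ be the largest integer with $j+k(j+2)\le K/2$.
For large $K$ we have $k\ge cK/\log K$.
Starting from $y_0$, we form $k$ generations of children.
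They all lie in $W$ by \eqref{ETrans} and \eqref{EStep}.
The last generation has $2^k$ members in $\overline B_{Kr}(y)$.

Take two members with different lines of descent.
Let $z$ be their last common ancestor, and let $w$ and $\lambda$ be associated with $z$ as in Step 2.
We name the two members $u^\pm$ so that $u^\pm\in R(z^\pm,Kr)$.
By \eqref{ED} and \eqref{EChild},
\[
	D_\lambda(u^\pm,z^\pm)\le C_1Kr\,p(z^\pm)\le2C_1^2K^{-2}r\,p(w).
\]
For large $K$, \eqref{ESep} now gives
\[
	\lambda|u^+-u^-|\ge D_\lambda(u^-,u^+)
	\ge\Bigl(\frac{c_0}{8K}-\frac{4C_1^2}{K^2}\Bigr)r\,p(w)\ge\frac{c_0}{16K}r\,p(w).
\]
Therefore $|u^+-u^-|\ge cK^{-1-4/c_0}r$.
Comparing volumes, we get
\[
	2^{cK/\log K}\le2^k\le\bigl(CK^{2+4/c_0}\bigr)^n.
\]
This is false for large $K$, and the claim follows.
\end{proof}

\subsection{Local finiteness}

\begin{prop} \label{PLow}
Every $o\in\Omega$ is the center of a ball $B\subset\Omega$ such that $\inf_{N\cap B}\theta>0$.
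\end{prop}

\begin{proof}
Choose $s>0$ with $\overline B_{(K+3)s}(o)\subset\Omega$.
Let $\mathcal S$ be the family of all steady $s$-exits from points of $\overline B_{(K+2)s}(o)$.
By Lemma \ref{LSteady}, there is $p_*\in(0,\infty)$ such that $p\le p_*$ at all points of this ball which have such an exit.
Each $\sigma\in\mathcal S$ has length at least $s$ and satisfies $L(\sigma)\le C_1sp_*$.
Hence it has length at least $s/2$ in the set
\[
	H=\{p\le2C_1p_*\}.
\]
On $H$ the multiplicity has a positive lower bound, so $\Ha^1(H)<\infty$.
A maximal disjoint subfamily $\sigma_1,\dots,\sigma_l$ of $\mathcal S$ is therefore finite, and every member of $\mathcal S$ meets some $\sigma_i$.

For each pair $\sigma_i,\sigma_{i'}$ which can be joined by a chain, we fix one such chain.
Let $\Sigma$ be the union of $H$, the links $\sigma_i$ and these finitely many chains.
Then $\inf_\Sigma\theta>0$, and it suffices to show that $N\cap B_s(o)\subset\Sigma$.

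Suppose that $x_0\in N\cap B_s(o)$ is not in $\Sigma$.
Lemma \ref{LExit} gives $\gamma\in\mathcal G$ such that $\gamma^-$ and $\gamma^+$ are $s$-exits from $x_0$.
They are not steady, since $p(x_0)>p_*$.
Hence there are points $x^\pm\in\gamma^\pm$ with $p(x^\pm)\le p(x_0)/2$.
By Lemma \ref{LCascade}, a chain avoiding $x_0$ joins $x^\pm$ to a member of $\mathcal S$ avoiding $x_0$.
Continuing along that member, we reach some $\sigma_{i^\pm}$.

Together with the link $\gamma[x^-,x^+]$, these chains join $\sigma_{i^-}$ to $\sigma_{i^+}$.
So these two links are also joined by a chain in $\Sigma$, which avoids $x_0$.
We thus obtain a chain $\omega$ from $x^+$ to $x^-$ which avoids $x_0$.
The closed chain formed by $\gamma[x^-,x^+]$ and $\omega$ has non-zero flux near $x_0$, because $\omega$ is compact.
This contradicts Lemma \ref{LLoop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TFin}]
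If $\tau'(0)<\infty$, the optimal flux of Proposition \ref{PInf} consists of infinitely many segments which accumulate at $\{0\}\times(0,1)\subset\Omega$.
It is not a locally finite graph in $\Omega$.

Let $\tau'(0)=\infty$ and $o\in\Omega$.
By Proposition \ref{PLow}, $N$ has finite length near $o$.
By the coarea inequality there is $\rho>0$ such that $\overline B_\rho(o)\subset\Omega$ and the set $Y=N\cap\partial B_\rho(o)$ is finite.
Every $\gamma\in\mathcal G$ is injective and satisfies $\gamma\cap\Omega\subset N$.
It therefore crosses $B_\rho(o)$ in finitely many links with both ends in $Y$.
By Lemma \ref{LLoop}, such a link is determined by its ends.
Hence
\[
	F\res B_\rho(o)=\sum_{i=1}^l m_i\cur{\omega_i}
\]
with finitely many links $\omega_i$ and constants $m_i>0$.

By Lemma \ref{LLoop} again, the intersection of two of these links is empty, a point or a common subarc.
On a common subarc both have tangent $\xi$.
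We cut all links at the ends of these intersections.
This represents $F\res B_\rho(o)$ by finitely many arcs with disjoint interiors, each of constant multiplicity.
If one of them were not straight, replacing it by its chord would lower $J$ by \eqref{ESub}.
Thus $F\res B_\rho(o)$ is a finite sum of weighted segments.
\end{proof}


\end{document}
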